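# Stability of the birth and death sites of persistent homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The barcode of a compact subset of $\mathbb R^n$ is stable under Hausdorff perturbations, but the points at which its bars are born and die are not. We prove that a small random Möbius transformation removes this instability, for every compact set. After such a transformation, any perturbation of size $\varepsilon$ moves the points attached to the long bars by $O(\sqrt\varepsilon)$, and the constant satisfies a tail bound independent of the set. The exponent is optimal, and the corresponding statement for Vietoris–Rips complexes is false. A weighted version covers the distance to a measure and extends the stability of boundary measures to persistent homology in all degrees.

**Keywords:** feature detection, persistent homology, distance function, critical points, point clouds.

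## Introduction

**Motivations and previous work.** Detecting the features of a shape from a noisy sample means finding which features are present and where they are. Two stability theorems address this problem for arbitrary compact sets. Chazal, Cohen-Steiner and Mérigot [CCM07] proved that the projection of a random point on a compact set is a $1/2$-Hölder function of the set. Their *boundary measures* therefore locate edges and corners reliably. Cohen-Steiner, Edelsbrunner and Harer [CEH07] proved that the barcode is a Lipschitz function of the set. This gives the sizes of components, tunnels and voids, but not their positions.

There are obvious candidates for these positions, since each bar is born and dies at a critical point of the distance function. For a point cloud these are the centers of the simplices paired by the persistence algorithm. They can jump across the shape under an arbitrarily small perturbation. Bendich, Bubenik and Wagner [BBW20] call the instability of these simplices, and of the associated cycles, the "fundamental conundrum of topological data analysis". They average over perturbations of all the coordinates of the input. The result is a Lipschitz function of a cloud of fixed cardinality, which does not compare a sample with the underlying shape.

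Other results are either non-metric or conditional. Dey and Wenger [DW07] confine a critical point to a connected component, without bounding its displacement. By [CCL09], a critical point of an approximation is close to an *almost* critical point of the shape, which may be far from every critical point. Arnal, Cohen-Steiner and Divol [ACD23] obtain stability of the critical points for samples of a generic $C^2$ submanifold, with constants depending on the submanifold. For subsampled scalar fields, [Sub26] assumes that the critical values are separated. We know of no metric bound that holds, like the two theorems above, uniformly over all compact sets.

**Sites and their stability.** We perturb by the $n$-parameter group of Möbius transformations
$$T_v(x)=\frac{x-|x|^2v}{1-2\langle v,x\rangle+|v|^2|x|^2},\qquad v\in\mathbb R^n.$$
Fix a resolution $\delta>0$, and consider the endpoints $r\ge\delta$ of the finite bars of length at least $\delta$. When such an endpoint is the value of a single critical point, we call this point its *site*. The condition number $\kappa_\delta(L)$ of a compact set $L$ is, roughly, the best constant $\kappa$ such that no Hausdorff perturbation of any size $\varepsilon$ moves a site by more than $\kappa\sqrt\varepsilon$ (Definition 1.1).

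**Theorem (4.3).** *For every compact subset $K$ of the unit ball and every $\lambda>0$, one has $\kappa_\delta(T_vK)\le\lambda$ for all $|v|<1/100$ outside a set of volume at most $C(n,\delta)/\lambda$.*

This is a smoothed analysis in the sense of [ST04]. If $v$ is uniform in a ball of radius $\rho\le1/100$, then $T_v$ moves the points of $K$ by at most $2\rho$, and $\kappa_\delta(T_vK)>\lambda$ has probability at most $C\rho^{-n}/\lambda$. No regularity of $K$ is assumed, and the Hausdorff perturbation may be chosen after $v$. The barcodes are the ordinary ones, so the only change to an existing computation is to apply $T_v$ to the data.

The proof rests on two theorems of independent interest.

**Theorem (2.2).** *For almost every small $v$, the distance function to $T_vK$ has finitely many critical points outside each neighborhood of $T_vK$. At a fixed resolution, their mean number is bounded independently of $K$.*

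**Theorem (3.4).** *As functions of $v$, the logarithms of the endpoints considered above are covered by boundedly many functions whose Hessians are measures of bounded mass.*

Without the perturbation, the critical values may fill an interval [Fe76]. The second theorem replaces the convexity used in [CCM07]. We borrow from that paper the idea that a position is the gradient of a value. There the value is a minimum, hence concave in the parameter, whereas an endpoint of a bar is a minimax. Our substitute is that the total length of all the bars but the $j$ longest is a *concave* function of the filtration.

Our constants are not explicit, and we make no claim about representative cycles.

**Outline.** Section 1 contains definitions and examples. Sections 2 and 3 prove Theorems 2.2 and 3.4. Section 4 deduces the main theorem and a mean-square estimate, and gives the counterexample for Rips complexes. Section 5 treats weighted sets.

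## 1. Definition of sites

### Barcodes and critical points

*Notations.* Compact sets are nonempty. We write $B$ for the closed unit ball, $B_t$ for the open ball of radius $t$ about the origin, $d_L$ for the distance to $L$, and $d_H$ for the Hausdorff distance. We fix $0<\delta\le1$. The letter $C$ and the $O(\cdot)$ symbols involve constants depending only on $n$ and $\delta$.

A point $x\notin L$ is a *critical point* of the compact set $L$ if it is the mean of a probability measure $\mu$ carried by its nearest points in $L$. Its *value* is $r=d_L(x)$. Since $|x|^2+r^2=\int|p|^2d\mu$, both $|x|$ and $r$ are less than $t$ when $L\subset B_t$.

The *barcode* of $L$ is the persistence diagram of the sublevel sets of $d_L$, in all degrees, over an arbitrary field. We use the following standard facts.

**(F1)** If $d_H(L,L')\le\varepsilon$, the barcodes admit an *$\varepsilon$-matching*: matched bars have the same degree and endpoints within $\varepsilon$, and unmatched bars have length at most $2\varepsilon$ [CEH07, CSGO16]. By comparison with a finite net, a compact subset of $B_2$ has at most $C(n,t)$ bars of length at least $t>0$.

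**(F2)** Every positive finite endpoint is a critical value. This follows from the isotopy lemma [Gr93].

**(F3)** If $L$ is finite, its barcode is that of the full simplex on $L$, each face being filtered by the radius of its smallest enclosing ball [EH10].

**Definition 1.1.** A *$\delta$-endpoint* of $L$ is an endpoint $r\ge\delta$ of a finite bar of length at least $\delta$. The *condition number* $\kappa_\delta(L)\in[0,\infty]$ is the infimum of the numbers $\kappa$ with the following property. For each $\delta$-endpoint $r$ there is a point $s(r)$ such that, for every $0<\varepsilon\le1$, every compact set $L'$ and every critical point $x'$ of $L'$,
$$d_H(L,L')\le\varepsilon\ \text{ and }\ |d_{L'}(x')-r|\le\varepsilon\quad\Longrightarrow\quad|x'-s(r)|\le\kappa\sqrt\varepsilon .$$

Suppose that $\kappa_\delta(L)$ is finite. Taking $L'=L$ and $\varepsilon\to0$ shows, with (F2), that $s(r)$ is the unique critical point of value $r$, that is, the site of $r$. If $d_H(L,L')\le\varepsilon<\delta/2$, *any* $\varepsilon$-matching sends each $\delta$-endpoint of $L$ to an endpoint of $L'$ whose critical points all lie within $\kappa_\delta(L)\sqrt\varepsilon$ of the original site.

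**Examples.**

1. The vertices of an equilateral triangle of side $1$ have a bar $(1/2,1/\sqrt3)$ in degree one. After a small perturbation it is born at the midpoint of the longest side, which can be any of the three. Thus $\kappa_\delta=\infty$ for small $\delta$, and some genericity is needed.

2. Let $n\ge2$, and let $L$ be the union of a closed ball and an exterior point $p$, with projection $p'$ on the ball. The only finite bar dies at the midpoint of $p$ and $p'$. Add a point at height $\varepsilon$ above the ball and at distance $c\sqrt\varepsilon$ from $p'$. For a small constant $c$ it becomes the nearest point to $p$, and the site moves by $c\sqrt\varepsilon/2$. Small Möbius transformations preserve this class of sets, so the exponent $1/2$ in Theorem 4.3 is optimal.

### The transformations $T_v$

Put $q_v(x)=1-2\langle v,x\rangle+|v|^2|x|^2$. The map $T_v$ is the translation by $-v$ conjugated by the inversion $x\mapsto x/|x|^2$. Hence $T_{v+w}=T_wT_v$, and
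$$|T_wx-T_wy|^2=\frac{|x-y|^2}{q_w(x)q_w(y)},\qquad q_{-w}(T_wx)=\frac1{q_w(x)}.\tag{1}$$
For $w\ne0$ one has $\sqrt{q_w(x)}=|w|\,\big|x-w/|w|^2\big|$. By (1), $T_w$ therefore differs by an isometry from the inversion of center $w/|w|^2$ and radius $1/|w|$. If a probability measure $\mu$ has mean $x$ and is carried by the sphere of center $x$ and radius $r$, then
$$\int|p-y|^2d\mu(p)=r^2+|x-y|^2,\qquad\int q_w\,d\mu=q_w(x)+r^2|w|^2.\tag{2}$$

Until Section 5, $K\subset B$ is compact, $K_v=T_vK$, $U=B_{1/100}$ and $\Omega=B_{1/50}$. For $v\in\Omega$ one has $K_v\subset B_{1.03}$. We apply (1) to points of $B_2$ with $|w|\le1/25$. In that range $1/2\le q_w\le2$ and $T_w$ is $2$-Lipschitz.

## 2. Almost every $K_v$ has few critical points

We study the critical points of all the sets $K_v$ and of all their approximations at once. For $0\le\varepsilon\le1$, let $\mathcal C_\varepsilon$ be the set of quadruples $(v,x,c,z)$ such that:

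- $v\in\Omega$, and $x$ is a critical point of value $r\ge\delta/2$ of some compact set $L$ with $d_H(L,K_v)\le\min(\varepsilon,1/2)$;
- $c=\log r$ and $z=T_{-v}x$.

These sets increase with $\varepsilon$, and $x,z\in B_2$. The next lemma says that $z$ essentially determines the other three entries. For $\varepsilon=0$ it is a conformal counterpart of Minty's parametrization [Mi62], related to the decomposition of a domain by maximal balls in [KP94].

**Lemma 2.1.** *Any two elements of $\mathcal C_\varepsilon$ satisfy*
$$|v'-v|^2+|x'-x|^2+\big|c'-c-2\langle x,v'-v\rangle\big|\le C\big(|z'-z|^2+\varepsilon\big).\tag{3}$$

*Proof.* Let $L,L'$ be the corresponding sets and $r,r'$ the values. Put $w=v'-v$ and $y=T_{-w}x'=T_vz'$, so that $|x-y|\le2|z-z'|$. Put also $\Gamma=q_w(x)q_w(y)$.

We have $d_H(T_wL,L')\le3\varepsilon$. Hence $|T_wp-x'|^2\ge r'^2-12\varepsilon$ for every $p\in L$, and by (1),
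$$|p-y|^2\ge r'^2q_w(y)q_w(p)-C\varepsilon .$$
Integrate against the measure that makes $x$ critical. By (2),
$$r^2+|x-y|^2\ge\Gamma r'^2+q_w(y)r^2r'^2|w|^2-C\varepsilon .$$
Now exchange the two quadruples, which replaces $(w,x,y)$ by $(-w,T_wy,T_wx)$. Multiplying the resulting inequality by $\Gamma$ and using (1) gives
$$\Gamma r'^2+|x-y|^2\ge r^2+q_w(y)r^2r'^2|w|^2-C\varepsilon .$$
Together these read
$$|r^2-\Gamma r'^2|+q_w(y)r^2r'^2|w|^2\le|x-y|^2+C\varepsilon .$$
As $r,r'\ge\delta/2$, both $|w|^2$ and $|c'-c+\frac12\log\Gamma|$ are at most $C(|z'-z|^2+\varepsilon)$. To conclude, note that $|x'-y|=O(|w|)$ and
$$\tfrac12\log\Gamma=-\langle w,x+y\rangle+O(|w|^2)=-2\langle w,x\rangle+O(|w|^2+|x-y|^2).\qquad\square$$

**Theorem 2.2.** *The number of critical points of $K_v$ of value at least $\delta/2$ is bounded by a measurable function of $v$ whose integral over $\Omega$ is at most $C$.*

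*Proof.* By (3), on $\mathcal C_0$ the entry $v$ is a $C$-Lipschitz function of $z$. Extend it to a $C$-Lipschitz map $V:B_2\to\mathbb R^n$. Distinct critical points of $K_v$ give distinct points of $V^{-1}(v)$. By the area formula, $\int\#V^{-1}(v)\,dv=\int_{B_2}|\det DV|\le C$. $\square$

To count bars, call a finite set $P$ *generic* if any at most $n+2$ of the vectors $(1,p,|p|^2)$, $p\in P$, are linearly independent. Generic sets are Hausdorff dense among the compact subsets of $B$. The map $T_v$ preserves genericity, since it acts on these vectors by an invertible linear map followed by rescalings. Points of a generic set that lie on a common sphere are affinely independent, because on a sphere $|p|^2$ is an affine function of $p$. The following argument is that of Bauer and Edelsbrunner [BE17].

**Lemma 2.3.** *For a generic finite set, the number of bars dying at $r>0$ is at most the number of critical points of value $r$.*

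*Proof.* Let $\Sigma$ be the filtered simplex of (F3). By the long exact sequence, the first number is at most $\dim H_*(\Sigma_{\le r},\Sigma_{<r})$. A face with the same enclosing radius as a simplex has the same smallest enclosing ball. The relative chain complex therefore splits according to the center $x$ of this ball.

Fix such a center. Let $\sigma_1$ be the set of points at distance at most $r$ from $x$. The points at distance exactly $r$ are affinely independent, so they have a unique minimal subset $\sigma_0$ whose convex hull contains $x$. The summand of $x$ is spanned by the simplices $\sigma_0\subset\sigma\subset\sigma_1$. It is acyclic unless $\sigma_0=\sigma_1$. In that case it is one-dimensional and $x$ is critical. $\square$

## 3. The endpoints of long bars have bounded Hessian

### A concavity property of barcodes

Let $\Sigma$ be a finite simplicial complex with boundary matrix $\partial$, all degrees together, and let $R$ be the rank of $\partial$. A *filtration* is a function $F:\Sigma\to\mathbb R$ that is nondecreasing for inclusion. Let $\ell_1\ge\ell_2\ge\cdots$ be the lengths of its finite bars, completed by zeros, and put $S_j=\sum_{i>j}\ell_i$.

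The next lemma is a form of the classical description of invariant factors by minors; see [GD25] for a related use.

**Lemma 3.1.** *For $0\le j<R$,*
$$S_j(F)=\min\Big(\sum_{\tau\in J}F(\tau)-\sum_{\sigma\in I}F(\sigma)\Big),$$
*the minimum being over the sets $I$ of rows and $J$ of columns, of cardinality $R-j$, with $\det\partial_{I,J}\ne0$. In particular, $S_j$ is concave.*

*Proof.* Order the simplices compatibly with $F$ and with inclusion. Allow two operations: adding a multiple of a column to a later column, and adding a multiple of a row to an earlier row. The persistence algorithm [EH10] uses the first to make the lowest nonzero entries of the columns lie in distinct rows. The second then clears all other entries, working from the bottom up. There remain $R$ entries $(\sigma,\tau)$, in distinct rows and columns. They satisfy $F(\sigma)\le F(\tau)$, and those with strict inequality give the finite bars. For this reduced matrix, the minimum in the statement is clearly $S_j$.

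It remains to see that the operations preserve the minimum. Add a multiple of column $\tau'$ to a later column $\tau$. If the minor $(I,J)$ is nonzero afterwards, then beforehand either the same minor was nonzero, or the one obtained by replacing $\tau$ with $\tau'$ was. Since $F(\tau')\le F(\tau)$, the old minimum is at most the new one. The operation is reversible, so the two are equal. Rows are treated in the same way. $\square$

**Proposition 3.2.** *Let $F(v)=(F_\sigma(v))_{\sigma\in\Sigma}$ be a filtration for each $v$ in an open ball $O$. Suppose that each $F_\sigma$ is $C^{1,1}$, with gradient and Hessian bounded by $M$. Let $N(v)$ be the number of finite bars of $F(v)$. Then for every $j\ge1$ and every open set $O'\Subset O$,*
$$|D^2\ell_j|(O')\le C(O,O')\,M\int_ON(v)\,dv .$$

The size of $\Sigma$ does not enter this bound.

*Proof.* Since $\ell_j=S_{j-1}-S_j$, it suffices to treat $S=S_j(F(\cdot))$ for $j\ge0$. By Lemma 3.1, $S$ is a minimum of finitely many $C^{1,1}$ functions, hence semiconcave. Thus $D^2S$ is a matrix-valued measure with negative semidefinite singular part.

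At each $v$, the value $S(v)$ is a sum of at most $N(v)$ differences $F_\tau(v)-F_\sigma(v)$. There are finitely many possible sums. Almost everywhere on the set where $S$ equals one of them, the gradients agree, and so do the densities of the Hessians [AFP00, Proposition 3.73 and Theorem 3.83]. Consequently $|\nabla S|\le2MN$ almost everywhere, and the measure
$$\nu=2MN\,\mathrm{Id}\,dv-D^2S$$
is positive semidefinite. Take $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ on $O'$. Then
$$|\nu|(O')\le\int\chi\,d(\operatorname{tr}\nu)=2nM\int\chi N+\int\langle\nabla\chi,\nabla S\rangle\le C(O,O')\,M\int_ON .$$
The same bound follows for $D^2S$. $\square$

### Application to the sets $K_v$

**Lemma 3.3.** *Let $\sigma\subset B$ be a finite set with at least two points, and let $r_\sigma(v)$ be the radius of the smallest ball enclosing $T_v\sigma$. Then $\log r_\sigma$ is $C^{1,1}$ on $\Omega$, with gradient and Hessian bounded by an absolute constant.*

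*Proof.* Let $(x,r)$ and $(x',r')$ be the centers and radii at $v$ and at $v+w$. We claim that
$$|r/r'-q_w(x)|\le r^2|w|^2.\tag{4}$$
Being an inversion up to an isometry, $T_w$ maps the first ball to a ball of radius $r/(q_w(x)-r^2|w|^2)$. This radius is at least $r'$, which is one half of (4).

For the other half put $y=T_{-w}x'$. By (1), $|p-y|^2\le r'^2q_w(y)q_w(p)$ for all $p\in T_v\sigma$. The center $x$ is the mean of a measure on the points of $T_v\sigma$ at distance $r$ from it. Hence (2) gives
$$r^2+|x-y|^2\le r'^2q_w(y)\big(q_w(x)+r^2|w|^2\big).$$
Since $\sqrt{q_w(y)}\le\sqrt{q_w(x)}+|w||x-y|$, the Cauchy–Schwarz inequality gives
$$q_w(y)\le\big(q_w(x)+r^2|w|^2\big)\big(1+|x-y|^2/r^2\big).$$
Therefore $r\le r'(q_w(x)+r^2|w|^2)$, and (4) is proved.

It follows that $\log r'-\log r=2\langle x,w\rangle+O(|w|^2)$ with an absolute constant. So $\log r_\sigma$ has gradient $2x$ and is both semiconvex and semiconcave, which proves the lemma. $\square$

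**Theorem 3.4.** *There is a family $\mathcal U_K$ of at most $C$ compactly supported Lipschitz functions $u:\mathbb R^n\to\mathbb R$, each with $|D^2u|(\mathbb R^n)\le C$, with the following property. For every $v\in U$ and every $\delta$-endpoint $r$ of $K_v$, one has $\log r=u(v)$ for some $u\in\mathcal U_K$.*

*Proof.* We reparametrize the filtration so that endpoints become lengths. Put $\theta=\delta/4$. For $a\in\theta\mathbb Z\cap[\log\delta-\theta,1]$, define $h_a$ as follows: it is the identity on $[a,a+\theta]$, and its derivative is continuous, vanishes outside $[a-\theta,a+2\theta]$, and is affine on the two remaining intervals. The extreme values of $h_a$ are $a-\theta/2$ and $a+3\theta/2$. The function $g_a=h_a\circ\log$ is nondecreasing, constant on $[0,\delta/2]$, and $(2/\delta)$-Lipschitz.

Let $\ell_{a,j}(v)$ be the $j$-th largest of the numbers $g_a(d)-g_a(b)$, where $(b,d)$ runs over the finite bars of $K_v$, again completed by zeros. By (F1), $\ell_{a,j}(v)$ is a $C$-Lipschitz function of $v$ and of $K$. We claim that
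$$|D^2\ell_{a,j}|(B_{3/200})\le C.\tag{5}$$

Suppose first that $K$ is finite and generic. The $\ell_{a,j}(v)$ are then the bar lengths of the filtration $g_a(r_\sigma(v))$. By Lemma 3.3, it satisfies the hypothesis of Proposition 3.2 on $\Omega$ with $M=C$. Its finite bars come from bars of $K_v$ that die after $\delta/2$. Hence $\int_\Omega N\le C$ by Lemma 2.3 and Theorem 2.2, and (5) follows. An arbitrary $K$ is a Hausdorff limit of generic finite subsets of $B$. The functions $\ell_{a,j}$ then converge uniformly, and (5) passes to the limit by lower semicontinuity.

Now let $(b,d)$ be a finite bar of $K_v$ of length at least $\delta$. As $d\le2$, we have $\log d-\log b\ge2\theta$. Therefore
$$g_a(d)-g_a(b)=\begin{cases}a+3\theta/2-\log b&\text{if }\log b\in[a,a+\theta],\\[2pt] \log d-a+\theta/2&\text{if }\log d\in[a,a+\theta].\end{cases}$$
In both cases this number is at least $\theta/2$. Any bar giving a number at least $\theta/2$ has length at least $\theta\delta/4$, and by (F1) there are at most $j_0=j_0(n,\delta)$ such bars. So the logarithm of every $\delta$-endpoint is the value at $v$ of one of the functions
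$$a+3\theta/2-\ell_{a,j},\qquad a-\theta/2+\ell_{a,j},\qquad j\le j_0 .$$
Multiplying them by a fixed smooth cutoff, equal to $1$ on $U$ and supported in $B_{3/200}$, gives $\mathcal U_K$. $\square$

## 4. Stability of sites

By (3), a critical value varies with gradient about $2x$. If it nearly equals an endpoint $u(v)$ while $2x$ is far from $\nabla u(v)$, the two cross transversally. This confines $v$ to a thin layer, and we shall add up the volumes of these layers over all scales. We first recall a pointwise inequality of a standard type, cf. [BH93].

**Lemma 4.1.** *Let $u$ be Lipschitz with $|D^2u|(\mathbb R^n)\le C$, and let $m>0$. There is a set $G$ of differentiability points of $u$, whose complement has volume at most $C/m$, such that for $v,v'\in G$,*
$$|\nabla u(v')-\nabla u(v)|\le m|v'-v|,\qquad|u(v')-u(v)-\langle\nabla u(v),v'-v\rangle|\le m|v'-v|^2 .$$

*Proof.* Let $G$ consist of the differentiability points that are Lebesgue points of $\nabla u$ and at which the maximal function of $|D^2u|$ is at most $t$. Its complement has volume at most $C/t$.

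For $v\in G$, let $P_v$ be the affine function tangent to $u$ at $v$. Summing the Poincaré inequality over concentric dyadic balls, the mean of $|\nabla u-\nabla u(v)|$ on $B(v,s)$ is at most $Cts$ for all $s$. The same argument applied to $u-P_v$ bounds the mean of $|u-P_v|$ by $Cts^2$. With $s=|v'-v|$, the mean of $|P_v-P_{v'}|$ on $B(v',s)$ is thus at most $Cts^2$. Since this difference is affine, its value at $v'$ is $O(ts^2)$ and its gradient is $O(ts)$. Take $t=m/C$. $\square$

The next proposition uses only three properties of the sets $\mathcal C_\varepsilon$: they increase with $\varepsilon$, they satisfy (3), and their entries $z$ are bounded.

**Proposition 4.2.** *Let $u$ be as in Lemma 4.1. There is a constant $\Lambda=\Lambda(n,\delta)$ such that, for $\lambda\ge\Lambda$, the following holds for all $v$ outside a set of volume at most $C/\lambda$. For every $0<\varepsilon\le1$ and every $(v,x,c,z)\in\mathcal C_\varepsilon$,*
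$$|c-u(v)|\le\varepsilon\quad\Longrightarrow\quad|\nabla u(v)-2x|\le\lambda\sqrt\varepsilon .$$

*Proof.* Let $G$ be given by Lemma 4.1 for $m=\lambda/\Lambda\ge1$. It suffices to bound the set of $v\in G$ at which the implication fails.

Let $Q$ be a dyadic cube of side $h\le1$. A *witness in $Q$* is a quadruple $(v,x,c,z)\in\mathcal C_{h^2}$ with $z\in Q$, $v\in G$ and $|c-u(v)|\le h^2$. Its *defect* is $e=\nabla u(v)-2x$. Let $E_Q$ be the set of parameters $v$ of the witnesses in $Q$. By (3), $\operatorname{diam}E_Q\le Ch$.

Call $Q$ *bad* if it has a witness with $|e|>\lambda h/2$. If the implication fails at $v\in G$, rounding $\sqrt\varepsilon$ up to a power of two shows that $v\in E_Q$ for some bad cube $Q$.

Fix a maximal bad cube $Q_0$, of side $h_0$, and a witness in it with defect $e_0$ such that $|e_0|>\Lambda mh_0/2$. Let $Q\subset Q_0$ be any dyadic cube, of side $h$. Witnesses in $Q$ belong to $\mathcal C_{h_0^2}$. By (3) and Lemma 4.1, if $\Lambda$ is large enough, their defects satisfy
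$$|e-e_0|\le Cmh_0\le|e_0|/4,$$
and also $m\operatorname{diam}E_Q\le|e_0|/4$.

Take two witnesses in $Q$, with parameters $v$ and $v'$, the first having defect $e$. By (3),
$$u(v')-u(v)=c'-c+O(h^2)=2\langle x,v'-v\rangle+O(h^2).$$
Comparing with Lemma 4.1 gives $|\langle e,v'-v\rangle|\le m|v'-v|^2+Ch^2$. Hence
$$|\langle e_0,v'-v\rangle|\le\tfrac12|e_0|\,|v'-v|+Ch^2 .$$
This inequality extends to all $v,v'$ in the closure $\overline{E_Q}$. So each line parallel to $e_0$ meets $\overline{E_Q}$ in a set of diameter at most $Ch^2/|e_0|$. By Fubini's theorem,
$$\operatorname{vol}\overline{E_Q}\le C\,\frac{h^{n+1}}{\lambda h_0}.$$

There are $(h_0/h)^n$ cubes of side $h$ in $Q_0$. Summing over them and over the dyadic $h\le h_0$ gives
$$\sum_{Q\subset Q_0}\operatorname{vol}\overline{E_Q}\le\frac{Ch_0^{n-1}}{\lambda}\sum_{h\le h_0}h\le\frac C\lambda\operatorname{vol}Q_0 .$$
The maximal bad cubes are disjoint and lie in a fixed ball. Summing over them concludes the proof. $\square$

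**Theorem 4.3.** *For every compact set $K\subset B$ and every $\lambda>0$, one has $\kappa_\delta(K_v)\le\lambda$ for all $v\in U$ outside a set of volume at most $C(n,\delta)/\lambda$.*

*Proof.* Since $U$ is bounded, we may assume $\lambda\ge\max(\Lambda,10)$. Discard the exceptional sets of Proposition 4.2 for all $u\in\mathcal U_K$, of total volume at most $C/\lambda$. Let $v\in U$ be a remaining parameter and $r$ a $\delta$-endpoint of $K_v$. Choose $u\in\mathcal U_K$ with $u(v)=\log r$, and put
$$s(r)=\tfrac12\nabla u(v).\tag{6}$$

Let $L'$, $x'$ and $\varepsilon$ satisfy the hypothesis in Definition 1.1, with $L=K_v$. Suppose first that $\varepsilon\le\delta/2$. Then $r'=d_{L'}(x')\ge\delta/2$ and $|\log r'-u(v)|\le2\varepsilon/\delta$. The quadruple $(v,x',\log r',T_{-v}x')$ belongs to $\mathcal C_{2\varepsilon/\delta}$, so
$$|x'-s(r)|\le\tfrac\lambda2\sqrt{2\varepsilon/\delta}.$$
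Taking $L'=K_v$ and using (F2), we see that $s(r)$ is a critical point of $K_v$. For $\delta/2<\varepsilon\le1$ we therefore have $|x'-s(r)|\le5$, and the same inequality holds. Thus $\kappa_\delta(K_v)\le\lambda/\sqrt{2\delta}$, which is the claim after rescaling $\lambda$. $\square$

Letting $\lambda\to\infty$ shows that, for almost every $v$, all $\delta$-endpoints have sites, given by (6).

When the second set does not depend on $v$, there is also a mean-square bound. For compact sets $K,K'\subset B$ and $\eta>0$, let $\Delta_\eta(v)$ be the largest distance between the sites of a $\delta$-endpoint $r$ of $K_v$ and a $\delta$-endpoint $r'$ of $K'_v$ with $|r-r'|\le\eta$. It is zero if there is no such pair.

**Theorem 4.4.** *One has $\int_U\Delta_\eta^2\,dv\le C\eta$.*

Taking $\eta=2d_H(K,K')$, the sites of endpoints matched by (F1) are within $C\,d_H(K,K')^{1/2}$ in $L^2(U)$.

*Proof.* Let $\varphi=u-u'$, with $u\in\mathcal U_K$ and $u'\in\mathcal U_{K'}$. Test the Laplacian of $\varphi$ against the truncation $\max(-t,\min(\varphi,t))$. This gives
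$$\int_{\{|\varphi|\le t\}}|\nabla\varphi|^2\le nt\,|D^2\varphi|(\mathbb R^n)\le Ct .$$
By (6), almost everywhere $\Delta_\eta^2$ is at most the sum, over the pairs $(u,u')$, of $|\nabla\varphi|^2\mathbf 1_{\{|\varphi|\le\eta/\delta\}}$. $\square$

### Rips complexes do not have stable sites

In the Vietoris–Rips filtration a simplex appears at its diameter. The natural site of an endpoint is then the midpoint of an edge of that length. Theorem 4.4 has no analogue here, whatever the modulus of continuity.

**Proposition 4.5.** *Let $K$ be the unit circle in $\mathbb R^2$, and let $P_m\subset K$ be any finite sets converging to $K$. For large $m$, the longest Rips bar of $T_vP_m$ in degree one has a unique death site $y_m(v)$ for almost every $v$. No subsequence of $(y_m)$ converges in $L^1(U)$.*

*Proof.* The set $K_v$ is a circle, with center $o(v)$ and radius $R(v)$. The formula for the image of a ball used in Lemma 3.3 gives $\nabla\log R=2o$. The Rips barcode of $K_v$ in degree one is the single bar $(0,\sqrt3R)$ [AA17]. By stability [CSO14], for large $m$ the set $T_vP_m$ has a single long bar in degree one. Its death $d_m(v)$ is continuous in $v$ and tends uniformly to $\sqrt3R(v)$.

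As a continuous selection among finitely many edge lengths, $d_m$ is Lipschitz. By (1), $\nabla_v\log|T_vp-T_vp'|=T_vp+T_vp'$. Hence for almost every $v$, all edges of length $d_m(v)$ have the same midpoint $y_m=\frac12\nabla\log d_m$. It follows that $y_m\to o$ in the sense of distributions. But $y_m$ is the midpoint of a chord whose length tends to $\sqrt3R$, so $|y_m-o|\to R/2$ uniformly. $\square$

## 5. Stability of persistent boundary measures

Replacing the Möbius transformation by a linear weight allows us to treat outliers, and also the bars born at scale zero. For a compact subset $A$ of the closed unit ball of $\mathbb R^n\times\mathbb R$, put
$$f_{A,v}(x)=\min_{(p,t)\in A}\big(|x-p|^2+t^2+2\langle v,p\rangle\big),\qquad D(A,A')=\big\|f_{A,0}^{1/2}-f_{A',0}^{1/2}\big\|_\infty\le d_H(A,A').$$
A point $x$ is *critical* for $f_{A,v}$ if it is the mean of $p$ under a probability measure on the minimizers at $x$. All critical points lie in $B$.

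The sublevel sets of $f_{A,v}$ deformation retract onto their intersections with $B$. So (F1) holds with $d_H$ replaced by the uniform distance on $B$. Since $f_{A,v}(x)=f_{A,0}(x-v)+2\langle v,x\rangle-|v|^2$, we have
$$\|f_{A,v}-f_{A',v}\|_{L^\infty(B)}\le8D(A,A')\qquad(v\in B_2).\tag{7}$$
Fact (F2) holds for all finite endpoints, by the isotopy lemma for distance-like functions [CCM11]. Fact (F3) holds with the filtration
$$F_\sigma(v)=\min_x\max_{(p,t)\in\sigma}\big(|x-p|^2+t^2+2\langle v,p\rangle\big).$$
In this section a *$\delta$-endpoint* is any finite endpoint of a bar of length at least $\delta$, the infinite bar included. We define $\Delta_\eta$ as before.

**Theorem 5.1.** *For every $A$ and $\lambda>0$, the following holds for all $v\in B_1$ outside a set of volume at most $C/\lambda$. Each $\delta$-endpoint $c$ of $f_{A,v}$ is the value of a unique critical point $s(c)$. Whenever $D(A,A')\le\varepsilon$, every critical point of $f_{A',v}$ with value within $8\varepsilon$ of $c$ lies within $\lambda\sqrt\varepsilon$ of $s(c)$.*

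*Moreover, $\int_{B_1}\Delta_\eta^2\,dv\le C\eta$ for any fixed $A$ and $A'$.*

*Proof.* We take $U=B_1$ and $\Omega=B_2$, and supply the ingredients that were specific to $T_v$.

*Inequality (3).* Let $\mathcal C_\varepsilon$ consist of the quadruples $(v,x,c,2x-v)$, where $v\in\Omega$ and $x$ is a critical point of value $c$ of some $f_{A',v}$ with $D(A,A')\le\varepsilon$. Take two quadruples, put $w=v'-v$, and let $\mu$ be the measure that makes $x$ critical. By (7),
$$c'\le\int\big(|x'-p|^2+t^2+2\langle v',p\rangle\big)d\mu+16\varepsilon=c+|x'-x|^2+2\langle w,x\rangle+16\varepsilon .$$
Combining this with the symmetric inequality gives
$$4\,|c'-c-\langle x+x',w\rangle|+|w|^2\le|z'-z|^2+64\varepsilon .$$
Since $2(x'-x)=z'-z+w$, this implies (3). Theorem 2.2 follows, now for all the critical points.

*Lemma 2.3.* Define genericity using the vectors $(1,p,|p|^2+t^2)$. Adding $2\langle v,p\rangle$ to the last coordinate does not affect it. The proof is unchanged, with squared distances replaced by $|x-p|^2+t^2+2\langle v,p\rangle$.

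*Lemma 3.3.* The minimizer $x$ in $F_\sigma(v)$ is the mean of a measure on the vertices attaining the maximum. Bound $F_\sigma(v+w)$ below by averaging against this measure, and above by testing the point $x+w$. This gives
$$0\le F_\sigma(v+w)-F_\sigma(v)-2\langle x,w\rangle\le|w|^2 .$$

*Theorem 3.4.* For $v\in U$ all finite endpoints lie in $[-2,6]$. The same proof, without logarithms, applies with $\theta=\delta/2$, $g_a=h_a$, $a\in\theta\mathbb Z\cap[-3,6]$ and a cutoff supported in $B_{3/2}$. The infinite bar is born at $\min_A(t^2+2\langle v,p\rangle)$. This function of $v$ is concave and $2$-Lipschitz, so after the cutoff it may be added to the family.

Proposition 4.2, applied with $8\varepsilon$, now gives the first assertion as in Theorem 4.3. The case $8\varepsilon>1$ is trivial because critical points lie in $B$. The second assertion follows as in Theorem 4.4. $\square$

Fix a degree $k$. For almost every $v$, each finite bar $(b,d)$ of $f_{A,v}$ has a birth site $x$ and a death site $y$. We define the *persistent boundary measure* $\beta^k_A$ on $\mathbb R^2\times\mathbb R^{2n}$ by
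$$\beta_A^k(\psi)=\int_{B_1}\ \sum_{\text{finite bars of degree }k}\psi(b,d,x,y)\,dv .$$

**Corollary 5.2.** *If $\psi$ is $1$-Lipschitz and vanishes when $d-b\le2\delta$, then*
$$|\beta^k_A(\psi)-\beta^k_{A'}(\psi)|\le C\,D(A,A')^{1/2}.$$

*Proof.* Write $D=D(A,A')$. Each sum has at most $C$ nonzero terms, each bounded by $8$, so we may assume $0<16D\le\delta$. An $8D$-matching pairs every bar longer than $2\delta$ with a bar longer than $\delta$. The two sums therefore differ by at most $C(D+\Delta_{8D}(v))$. Integrate, using Theorem 5.1 and the Cauchy–Schwarz inequality. $\square$

**Examples.**

1. For $A=K\times\{0\}$, the distance $D$ is the Hausdorff distance. The barcode of $f_{A,v}$ is within $2|v|$ of that of $d_K^2$, and its long bars now have stable birth sites even when they are born near zero.

2. Let $\mu$ be a probability measure on $B$ and $0<m\le1$. Let $A$ be the set of pairs (mean, standard deviation) of the probability measures $\nu\le\mu/m$. Then $f_{A,0}^{1/2}$ is the distance to the measure $\mu$, and $D(A,A')\le m^{-1/2}W_2(\mu,\mu')$ [CCM11]. Sites are thus $1/2$-Hölder for the Wasserstein distance, which allows outliers.

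3. Let $K\subset B_{1/2}$ and $A=\{(p,|p|):p\in K\}$. The infinite bar is born at the projection $p_K(-v)$ of $-v$ on $K$. For this single bar, Theorem 5.1 gives
$$\|p_K-p_{K'}\|_{L^2(B_1)}\le C\,d_H(K,K')^{1/2}.$$
Up to the value of the constant, this recovers the estimate from which [CCM07] derives the stability of boundary measures. The knife-blade example of that paper shows that the exponent cannot be improved.

## References

[AA17] M. Adamaszek, H. Adams. The Vietoris–Rips complexes of a circle. *Pacific J. Math.* 290, 2017.

[ACD23] C. Arnal, D. Cohen-Steiner, V. Divol. Critical points of the distance function to a generic submanifold. arXiv:2312.13147.

[AFP00] L. Ambrosio, N. Fusco, D. Pallara. *Functions of Bounded Variation and Free Discontinuity Problems.* Oxford, 2000.

[BBW20] P. Bendich, P. Bubenik, A. Wagner. Stabilizing the unstable output of persistent homology computations. *J. Appl. Comput. Topol.* 4, 2020.

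[BE17] U. Bauer, H. Edelsbrunner. The Morse theory of Čech and Delaunay complexes. *Trans. Amer. Math. Soc.* 369, 2017.

[BH93] B. Bojarski, P. Hajłasz. Pointwise inequalities for Sobolev functions and some applications. *Studia Math.* 106, 1993.

[CCL09] F. Chazal, D. Cohen-Steiner, A. Lieutier. A sampling theory for compact sets in Euclidean space. *Discrete Comput. Geom.* 41, 2009.

[CCM07] F. Chazal, D. Cohen-Steiner, Q. Mérigot. Stability of boundary measures. INRIA Research Report 6219, 2007.

[CCM11] F. Chazal, D. Cohen-Steiner, Q. Mérigot. Geometric inference for probability measures. *Found. Comput. Math.* 11, 2011.

[CEH07] D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37, 2007.

[CSGO16] F. Chazal, V. de Silva, M. Glisse, S. Oudot. *The Structure and Stability of Persistence Modules.* Springer, 2016.

[CSO14] F. Chazal, V. de Silva, S. Oudot. Persistence stability for geometric complexes. *Geom. Dedicata* 173, 2014.

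[DW07] T. Dey, R. Wenger. Stability of critical points with interval persistence. *Discrete Comput. Geom.* 38, 2007.

[EH10] H. Edelsbrunner, J. Harer. *Computational Topology: An Introduction.* AMS, 2010.

[Fe76] S. Ferry. When $\varepsilon$-boundaries are manifolds. *Fund. Math.* 90, 1976.

[GD25] R. Ghrist, C. Ding. Precision-graded cohomology and arithmetic persistence for network sheaves. arXiv:2511.00677.

[Gr93] K. Grove. Critical point theory for distance functions. *Proc. Sympos. Pure Math.* 54, 1993.

[KP94] R. Kulkarni, U. Pinkall. A canonical metric for Möbius structures and its applications. *Math. Z.* 216, 1994.

[Mi62] G. Minty. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29, 1962.

[ST04] D. Spielman, S.-H. Teng. Smoothed analysis of algorithms. *J. ACM* 51, 2004.

[Sub26] Bounding the topological loss of subsampled scalar fields. arXiv:2612.27289.
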